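\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\llcurly}{\mathrel{\prec\!\!\prec}}
\let\eps=\varepsilon
\let\p\partial
\let\wt\widetilde
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\RP{\mathbb R\mathrm P}
\def\LL{\mathcal L}
\def\Jet{\mathcal J}
\def\Leg{\mathrm{Leg}}
\def\Diff{\mathrm{Diff}}
\def\Cont{\mathrm{Cont}}
\def\id{\mathrm{id}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem*{que}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Interval topology on universal covers]{Interval topology on universal covers of Legendrian isotopy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

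\begin{abstract}
In every dimension $2n+1\ge 3$, the interval topology can fail to be Hausdorff
on the universal cover of a universally orderable Legendrian isotopy class.
This happens for the zero section of a $1$-jet bundle for every $n\ge 2$, and
for the fibre of the spherical cotangent bundle of every closed three-manifold
other than $S^3$ and $\RP^3$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Lambda$ be a closed connected Legendrian submanifold of a co-oriented
contact manifold $Y$. Denote by $\LL=\Leg(\Lambda)$ its Legendrian isotopy class
and by $\wt\LL$ the universal cover of that class. Two points of either space
satisfy $a\llcurly b$ if a positive isotopy leads from $a$ to $b$. The sets
$$
(a,b)=\{z\mid a\llcurly z\llcurly b\}
$$
are a base of the {\it interval topology\/} of Chernov and Nemirovski~\cite{CN}.
The main theorems of~\cite{CN} say that it is Hausdorff on $\LL$ for the zero
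section $\Lambda^0$ of the $1$-jet bundle of a closed manifold, and for the fibre of $ST^*M$
when $M$ is covered by an open subset of $\R^m$, $m\ge2$.

The class $\LL$ is {\it orderable\/} if it contains no non-constant non-negative
loops, and {\it universally orderable\/} if it contains no contractible ones.
The following problem was posed in~\cite{CN}.

\begin{que}
Is the interval topology Hausdorff on $\LL$ whenever $\LL$ is orderable, and
on $\wt\LL$ whenever $\LL$ is universally orderable?
\end{que}

Nakamura~\cite{Na} and Allais--Arlove~\cite{AA} answered the first half in the
affirmative. For the second half, they showed that intervals separate points of
$\wt\LL$ with different projections to $\LL$, and left open the case of
points with the same projection. We show that the answer to the second half is
negative, and that both theorems of~\cite{CN} break down on the universal cover.

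\begin{mainthm}\label{A}
Let $L$ be a closed connected manifold. The interval topology on the universal
cover of the class $\Leg(\Lambda^0)$ in $\Jet^1(L)$ is Hausdorff if and only if
this class is simply connected. That is so for $L=S^1$. It is not so in each of
the following cases:
\begin{itemize}
\item[(i)] $L$ is a surface other than $S^2$ and $\RP^2$;
\item[(ii)] $L$ is the connected sum of two irreducible orientable three-manifolds
whose fundamental groups have at least three elements;
\item[(iii)] $L$ has a diffeomorphism that is pseudo-isotopic but not isotopic
to the identity. Such $L$ exist in all dimensions $n\ge4$.
\end{itemize}
In case {\rm(iii)}, the interval topology on $\wt\LL$ is non-Hausdorff for every
Legendrian diffeomorphic to $L$ in every contact manifold.
\end{mainthm}

Thus the theorem on $1$-jet bundles lifts to the universal cover for all closed
manifolds of dimension $n\ge1$ exactly when $n=1$.

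\begin{mainthm}\label{B}
Let $M$ be a connected three-manifold with an orientation preserving element
$g\in\pi_1(M)$ such that $g^2\ne1$, for instance any closed three-manifold other
than $S^3$ and $\RP^3$. Then the interval topology is not Hausdorff on the
universal cover of the class of the fibre of $ST^*M$.
\end{mainthm}

The class of the fibre is always universally orderable~\cite[Theorem~1.1]{CN2}.

\begin{mainthm}\label{C}
For every $n\ge1$, there is a closed contact manifold of dimension $2n+1$ with
a universally orderable class $\LL$ of closed connected Legendrians such that
the interval topology on $\wt\LL$ is not Hausdorff.
\end{mainthm}

The proofs rest on one observation: intervals cannot detect a loop that misses a
Reeb push-off of $\Lambda$. It then remains to construct non-contractible loops
of this kind. The loops of K\'alm\'an~\cite{Ka} and Sabloff--Sullivan~\cite{SS}
are recognised by their action on contact or generating family homology. Ours
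are recognised by smooth topology.

Several ingredients have precedents. Pseudo-isotopy theory was applied to
Legendrians by Eliashberg and Gromov~\cite{EG}, and exotic families of
Legendrian unknots have been announced by Eliashberg and Kragh (see~\cite{FMP}).
Case (ii) of Theorem~\ref{A} uses the barbell diffeomorphism of Budney and
Gabai~\cite{BG}. Our loops of surfaces are modelled on Gabai's self-referential
discs~\cite{Ga}. They have thin necks, as in Legendrian ambient
surgery~\cite{DR}, and are detected by double point curves in the manner of
Dax~\cite{Da}.

\subsection*{Organisation of the paper}
Section~\ref{Loops} proves the criterion just mentioned and treats Legendrian
knots. Section~\ref{Pseudo} constructs loops from pseudo-isotopies, and
Section~\ref{Surfaces} deals with Legendrian surfaces. The last section contains
the proof of Theorem~\ref{C} and lists the cases that are not decided here.

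\subsection*{Conventions}
Everything is $C^\infty$-smooth, and contactomorphisms preserve co-orientations.
The $1$-jet bundle has coordinates $(q,p,u)$ and contact form $du-p\,dq$.

\section{Interval topology and loops of Legendrians}\label{Loops}

\subsection{Invisible loops}
Fix a lift $\wt\Lambda\in\wt\LL$ of $\Lambda$. The group $\pi_1(\LL,\Lambda)$
acts on $\wt\LL$ by deck transformations, which preserve $\llcurly$. A contact
isotopy of $Y$ starting at the identity lifts to an isotopy of $\wt\LL$ that
preserves $\llcurly$ and commutes with the deck transformations.

\begin{df}
An element $\gamma\in\pi_1(\LL,\Lambda)$ is {\it invisible\/} if
$\gamma\wt\Lambda$ lies in every interval containing $\wt\Lambda$.
\end{df}

If there is an invisible $\gamma\ne1$, the interval topology on $\wt\LL$ is
not Hausdorff. To show that a loop is non-trivial, we use the fibration of the
space of Legendrian embeddings over $\LL$, whose fibre is $\Diff(\Lambda)$. Its
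homotopy lifting property gives the following.

\begin{lem}\label{param}
Let $\ell_t:\Lambda\to Y$ parametrise a contractible loop in $\LL$ based at
$\Lambda$, with $\ell_0$ the inclusion. Then the path $\ell_t$ can be deformed
through Legendrian embeddings, with its endpoints fixed, to a path in
$\Diff(\Lambda)$.\qed
\end{lem}

\subsection{Loops missing a push-off}
Suppose that a neighbourhood of the cylinder
$Z=\{p=0,\ 0\le u\le\eps\}\subset\Jet^1(\Lambda)$ is contactly embedded in $Y$
so that the zero section goes to $\Lambda$. Put $\Lambda^c=\{p=0,\ u=c\}$ and
call $\Lambda^\eps$ a {\it push-off\/} of $\Lambda$. Let $\wt\Lambda^c$ be the
lift obtained from $\wt\Lambda$ along the path $t\mapsto\Lambda^{tc}$.
Positivity is an open condition, so every interval containing $\wt\Lambda$
contains $(\wt\Lambda^{-c},\wt\Lambda^c)$ for all small $c>0$.

\begin{prop}\label{crit}
A loop $\{\Lambda_t\}_{t\in[0,1]}$ based at $\Lambda$ is invisible if all
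$\Lambda_t$ are disjoint from a fixed push-off of $\Lambda$.
\end{prop}

\begin{proof}
Let $\gamma$ be the class of the loop and $\ell_t$ a parametrisation. Choose a
contact form $\alpha$ equal to $du-p\,dq$ near $Z$. As the loop misses
$\Lambda^\eps$, there is a compactly supported function $G\ge0$ that is positive
on $\bigcup_t\Lambda_t$ and equal to $(u-\eps)^2$ near $Z$. Its contact flow
$\psi_s$ satisfies $\psi_s(\Lambda)=\Lambda^{c(s)}$ with $0<c(s)<\eps$ for all
$s>0$.

The pull-back by $\psi_{Tt}$ of the velocity of the isotopy
$\psi_{Tt}\circ\ell_t$ is a vector on which $\alpha$ takes the value
$T\,G\circ\ell_t+\alpha(\dot\ell_t)$. Hence this isotopy is positive for large
$T$. Its lift starting at $\wt\Lambda$ ends at $\gamma\wt\Lambda^{c(T)}$, so
$$
\wt\Lambda\llcurly\gamma\wt\Lambda^{c(T)}.
$$
Let $0<c<c(T)$. Take a contact Hamiltonian that vanishes near $\Lambda$ and
depends only on $u$ near $Z$, and whose flow moves $\Lambda^{c(T)}$ down to
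$\Lambda^c$. Applying this flow gives $\wt\Lambda\llcurly\gamma\wt\Lambda^c$.
A contact isotopy that translates $u$ near $Z$ now yields
$\wt\Lambda^{-c}\llcurly\gamma\wt\Lambda$ for small~$c$.

The reversed loop also misses $\Lambda^\eps$. Therefore
$\wt\Lambda\llcurly\gamma^{-1}\wt\Lambda^c$, that is,
$\gamma\wt\Lambda\llcurly\wt\Lambda^c$ for small~$c$.
\end{proof}

\begin{cor}\label{jet}
Every loop in the class $\Leg(\Lambda^0)$ of the zero section of $\Jet^1(L)$ is
invisible. The interval topology on its universal cover is Hausdorff if and only
if $\pi_1(\Leg(\Lambda^0))=1$.
\end{cor}

\begin{proof}
Any loop misses $\Lambda^c$ for large $c$. If the class is simply connected, it
is its own universal cover, which is Hausdorff by~\cite[\S3.2]{CN}.
\end{proof}

\subsection{Legendrian knots}
We first deduce the positive part of Theorem~\ref{A} from known results.

\begin{prop}\label{circle}
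The class of the zero section of $\Jet^1(S^1)$ is simply connected.
\end{prop}

\begin{proof}
The hodograph contactomorphism identifies this class with the class of the fibre
$ST^*_0\R^2$. A given loop lies in the interior of $ST^*D$ for a large disc $D$.
Let $A$ be $D$ with a small disc around $0$ removed. If $S$ is a compact
orientable surface with non-empty boundary, then the map
$\Diff_\p(S)\to\Cont_\p(ST^*S)$ of groups fixing a neighbourhood of the boundary
is a weak homotopy equivalence~\cite{FMP}; see~\cite[Corollary~2.8]{GM} for
$\pi_0$. Consider the restriction fibration from $\Cont_\p(ST^*D)$ to Legendrian
embeddings of the fibre. Its total space is weakly contractible and its fibre is
weakly equivalent to $\Cont_\p(ST^*A)$. So the fundamental group of the base is
$\pi_0\Diff_\p(A)=\Z$. It is generated by the rotation of $ST^*_0\R^2$, which is
a constant loop of submanifolds.

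The knots in our class have non-zero homology class, so every loop preserves
their orientation. It can therefore be parametrised by a loop of embeddings, and
is contractible.
\end{proof}

The situation changes in the presence of a non-separating sphere. Recall that
the contact connected sum $Y_0\#(S^1\times S^2)$ is obtained by removing two
Darboux balls from $Y_0$ and gluing the boundary spheres. The size and position
of the balls are immaterial~\cite[\S4.15]{Ge}.

\begin{prop}\label{knot}
Let $\Lambda$ be a Legendrian knot in a connected contact three-manifold $Y_0$,
and let $Y=Y_0\#(S^1\times S^2)$, the sum being taken away from $\Lambda$. Then the
class of $\Lambda$ in $Y$ has an invisible loop of infinite order.
\end{prop}

\begin{proof}
Identify a neighbourhood $N$ of $\Lambda$ in $Y_0$ with
$\{|p|,|u|<2\eps\}\subset\Jet^1(S^1)$. Let $q$ be a local coordinate on $S^1$ and
$\beta$ a cut-off function equal to $1$ near $q=0$. Consider the graphs $\Lambda_v$
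of the $1$-jets of the functions $\beta(q)(v_1+v_2q)$, where $v$ ranges over the
disc $B$ of radius $r$ centred at $(0,r)$. For small $r$, they lie in $N$ and miss
$\Lambda^\eps$. They form a map $B\times S^1\to N$ that passes exactly once, and
transversally, through the point $z$ with $q=0$, $p=r$, $u=0$.

Take the first ball around $z$, so small that it misses the cylinder $Z$ and all
$\Lambda_v$ with $v\in\p B$. Take the second ball outside $N$. Then
$\{\Lambda_v\}_{v\in\p B}$ is a loop in $Y$ based at $\Lambda$, and it is invisible
by Proposition~\ref{crit}. The torus swept out by this loop is homologous to the
gluing sphere, which has infinite order in $H_2(Y;\Z)$. By Lemma~\ref{param}, a
contractible loop sweeps out a torus homotopic into $\Lambda$. So no non-zero
power of our loop is contractible.
\end{proof}

\section{Loops from pseudo-isotopies}\label{Pseudo}

\subsection{The complement of the zero section}\label{compl}
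Fix a Riemannian metric on $L$ and write
$$
ST^*(L\times\R)=\{(q,s;p,\sigma)\mid |p|^2+\sigma^2=1\},\qquad
\alpha=p\,dq+\sigma\,ds.
$$
Let $N_s=\{(q,s;0,1)\mid q\in L\}$ be the upward conormal of $L\times\{s\}$.

\begin{lem}\label{iota}
There is a contactomorphism $\iota:ST^*(L\times\R)\to\Jet^1(L)-\Lambda^0$ with
$\iota(q,s;0,1)=(q,0,e^{s-1})$. It commutes with the projections to $L$ up to a
homotopy that is stationary on every $N_s$.
\end{lem}

\begin{proof}
The Reeb flow $\tau_r$ of $\alpha$ is the geodesic flow, and it preserves
$\sigma$. Hence $\Phi(z)=\tau_{\sigma(z)}(z)$ is a diffeomorphism and
$\Phi^*\alpha=\alpha+d\sigma$. The diffeomorphism
$\Psi(q,s;p,\sigma)=(q,-e^sp,e^s\sigma)$ onto $\Jet^1(L)-\Lambda^0$ pulls
$du-p\,dq$ back to $e^s(\alpha+d\sigma)$. Put $\iota=\Psi\circ\Phi^{-1}$. The
homotopy is given by the projections to $L$ of $\tau_{-r\sigma(z)}(z)$, $0\le r\le1$.
\end{proof}

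A {\it pseudo-isotopy\/} from the identity to $f\in\Diff(L)$ is a diffeomorphism
$F$ of $L\times\R$ equal to the identity for $s\le0$ and to $f\times\id$ for
$s\ge1$. Let $F_*$ be the induced contactomorphism. The path $F_*(N_s)$,
$0\le s\le1$, followed by the path $N_s$ with $s$ decreasing from $1$ to $0$, is a
loop based at $N_0$. Applying $\iota$ and a translation in $u$, we obtain a loop
$\gamma_F$ based at $\Lambda^0$.

The natural parametrisation of $\gamma_F$ starts with the identity of $L$ and ends
with $f$. By Lemma~\ref{iota}, its projection to $L$ is homotopic, with fixed
endpoints, to the path of maps
\begin{equation}\label{ks}
k_s=\mathrm{pr}_L\circ F(\,\cdot\,,s):L\to L,\qquad 0\le s\le1.
\end{equation}

\subsection{Dimensions four and higher}

\begin{thm}\label{high}
Let $\Lambda\subset Y$ be a closed connected Legendrian. Every $f\in\Diff(\Lambda)$
pseudo-isotopic to the identity is the endpoint of a parametrisation, starting
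with the inclusion, of an invisible loop. This loop is non-contractible if $f$
is not isotopic to the identity.
\end{thm}

\begin{proof}
The contact dilations $(q,p,u)\mapsto(q,\lambda p,\lambda u)$ fix the zero section
pointwise. They squeeze $\gamma_F$ into a standard neighbourhood of $\Lambda$ in
$Y$ and below a push-off. Apply Proposition~\ref{crit} and Lemma~\ref{param}.
\end{proof}

Diffeomorphisms that are pseudo-isotopic but not isotopic to the identity exist on
the tori $T^n$, $n\ge5$, see~\cite[Theorem~4.1]{H1}. In dimension four,
Ruberman~\cite{Ru} found diffeomorphisms of closed simply connected manifolds that
are homotopic but not isotopic to the identity. They are pseudo-isotopic to it by
a theorem of Kreck~\cite{Kr}. This proves case (iii) and the last assertion of
Theorem~\ref{A}.

\subsection{Dimension three}
Here we take $f=\id$ and use the loop~\eqref{ks}. Two results will be needed.

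(H) If $L$ is the connected sum along a sphere $S$ of two closed irreducible orientable
three-manifolds different from $S^3$, then the inclusion in $\Diff(L)$ of the
subgroup preserving $S$ is a homotopy equivalence. This is due to
Hatcher~\cite{H2}; see also~\cite[Theorem~3.21]{BBS}.

(BG) Let $S_1,S_2$ be disjoint spheres with trivial normal bundles in a
four-manifold, joined by an arc. There is a {\it barbell diffeomorphism\/} supported
in a regular neighbourhood of this union. Modulo $2$ and up to boundaries in that
neighbourhood, it changes any $2$-cycle $X$ of the ambient manifold, possibly
relative, by $(X\cdot S_1)S_2+(X\cdot S_2)S_1$, see~\cite[\S5]{BG}.

\begin{prop}\label{three}
If $L$ is as in Theorem~\ref{A}{\rm(ii)}, then $\gamma_F$ is non-contractible for
some pseudo-isotopy $F$.
\end{prop}

\begin{proof}
Write $\pi_1(L)=G_1*G_2$. Denote also by $S$ the lift of the connected sum sphere
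to the universal cover $\wt L$ whose adjacent regions have stabilisers $G_1$ and
$G_2$. The spheres $hS$, $h\in\pi_1(L)$, are the edges of the Bass--Serre tree.

Choose distinct non-trivial elements $a_1,a_2\in G_1$ and $b_1,b_2\in G_2$. Let
$c\subset\wt L$ be a properly embedded line that crosses $hS$ once if $h$ is a
non-empty initial segment of
$$
a_1b_1a_1b_1\cdots\quad\text{or}\quad a_2b_1a_1b_1\cdots,
$$
and misses all other spheres. Define $c'$ in the same way with the letters $a$ and
$b$ interchanged. The two lines lie on opposite sides of $S$, and only a compact
part of $c$ is within any given distance of $c'$.

Let $k_s$ be a loop of maps $L\to L$ based at the identity. The group $\pi_1(L)$
has trivial centre, so $k_s$ lifts to a loop $\wt k_s$ based at the identity of
$\wt L$. Define $\mu(k)\in\Z/2$ as the intersection number of $c'$ with the
cylinder $(x,s)\mapsto\wt k_s(x)$, $x\in c$. Lifted homotopies move points by a
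bounded distance, so $\mu$ is a well-defined homotopy invariant. It vanishes on
loops of diffeomorphisms preserving $S$, because their lifts keep $c$ on one side
of $S$. By (H), it vanishes on all loops of diffeomorphisms.

Put $g=a_1^{-1}b_1$. Let $F$ be the barbell diffeomorphism of $L\times(0,1)$
associated with the copies of the connected sum sphere at the levels $\frac13$ and
$\frac23$, and with an arc that lifts to an arc from $S\times\{\frac13\}$ to
$gS\times\{\frac23\}$. For the loop~\eqref{ks}, the number $\mu(k)$ is the
intersection number of $\wt F(c\times[0,1])$ and $c'\times[0,1]$. Only finitely
many lifted barbells contribute, and (BG) gives
$$
\mu(k)=\sum_{h\in\pi_1(L)}\bigl[(c\cdot hS)(c'\cdot hgS)+(c\cdot hgS)(c'\cdot hS)\bigr].
$$
This counts the pairs $(h,h')$ such that $c$ crosses $hS$, $c'$ crosses $h'S$, and
$h^{-1}h'=g^{\pm1}$. The word $h^{-1}h'$ is reduced, so both $h$ and $h'$ must have
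length one. The only such pair is $(a_1,b_1)$.

Thus $\mu(k)=1$, and $k_s$ is not homotopic to a loop of diffeomorphisms. By
Lemma~\ref{param}, $\gamma_F$ is not contractible.
\end{proof}

\section{Loops of Legendrian surfaces}\label{Surfaces}

\subsection{A neck encircling its own tip}
We pull a finger out of a Legendrian surface and make its neck very thin. The neck
is then carried along a prescribed element of the fundamental group and swung once
around the tip of the finger.

Let $\Lambda$ be a closed Legendrian surface in a contact five-manifold $Y$. Let
$\Omega\subset Y$ be a connected open set with a base point
$o\in\Lambda\cap\Omega$, and let $g\in\pi_1(\Omega,o)$.

\begin{prop}\label{lasso}
There are closed discs $o\in D\subset E\subset\Lambda\cap\Omega$, a compact surface
$R\subset E$ containing $D$ in its interior, and a family of Legendrian immersions
$f_v:\Lambda\to Y$ parametrised by a closed $2$-disc $B$, with the following
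properties.
\begin{itemize}
\item[(a)] Each $f_v$ is the inclusion outside $E$ and maps $E$ into $\Omega$.
\item[(b)] For $v\in\p B$, the map $f_v$ is an embedding. One of these embeddings is
joined to the inclusion by Legendrian embeddings with property {\rm(a)}.
\item[(c)] There are maps $v:\p R\to B$ and $y:\p R\to D$ such that the solutions
$(v,x,y)$ of $f_v(x)=f_v(y)$, $x\ne y$, are exactly
$$
(v(x),x,y(x))\quad\text{and}\quad(v(x),y(x),x),\qquad x\in\p R.
$$
They are cut out transversally.
\item[(d)] Let $\wt f_v:E\to\wt\Omega$ be the lifts to the universal cover that
agree on $\p E$ with the based lift of the inclusion. Then
$\wt f_{v(x)}(x)=g\,\wt f_{v(x)}(y(x))$ for all $x\in\p R$.
\end{itemize}
\end{prop}

\begin{proof}
{\it Step 1: the finger.} Consider $\R^5$ with coordinates $(q_1,q_2,p_1,p_2,u)$,
the form $du-p_1dq_1-p_2dq_2$, and the Legendrian plane $\Pi=\{q_1=q_2=u=0\}$. Let
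$\psi$ be the time-one map of a compactly supported contact isotopy, equal near
the origin to the translation $q_1\mapsto q_1+5$.

Take $\chi:\R\to[0,1]$ supported in $(1,4)$ and equal to $1$ on $[2,3]$. For
$0\le\delta\le1$, put $\rho(q_1)=1-(1-\delta)\chi(q_1)$ and
$$
\kappa_\delta(q_1,q_2,p_1,p_2,u)=
\bigl(q_1,\ \rho q_2,\ \rho^2p_1+\rho\rho'(2u-p_2q_2),\ \rho p_2,\ \rho^2u\bigr).
$$
This map multiplies the contact form by $\rho^2$, so it is a contactomorphism for
$\delta>0$. Moreover, $\kappa_1=\id$, and $\kappa_0$ collapses the slab
$\{2\le q_1\le3\}$ onto the $q_1$-axis.

The maps $j_\delta=\kappa_\delta\circ\psi|_\Pi$, together with the isotopy from
the inclusion to $j_1$, are equal to the inclusion outside some disc
$E\subset\Pi$ and send $E$ into some ball $W$. Using a contact dilation, identify
$W$ with a Darboux chart in $\Omega$ centred at $o$ in which $\Lambda$ is $\Pi$.
We obtain maps $j_\delta:\Lambda\to Y$, which are Legendrian embeddings for
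$\delta>0$.

The function $k=q_1\circ j_\delta$ on $E$ does not depend on $\delta$. It vanishes
on $\p E$ and equals $5$ near $o$. Choose a regular value $c\in(2,3)$ of $k$ and
put $R=\{k\ge c\}$. Let $D$ be a small disc around $o$ on which $\psi$ is the
translation. Near the point $m=(c,0,0,0,0)$, the set $X=j_0(\Lambda)$ is the
$q_1$-axis. Near $m'=(5,0,0,0,0)$, it is the plane $m'+\Pi$, covered once by $D$.

\smallskip
{\it Step 2: a chart along $g$.} Let $J$ be the segment $0\le q_2\le1$ of the
$q_2$-axis. We claim that there is a contact embedding $e:O\to\Omega$ of a
neighbourhood of $J$ with these properties:
\begin{itemize}
\item near the ends of $J$, it is given in the chart $W$ by the translations taking
the initial point to $m$ and the final point to $m'$;
\item the arc $e(J)$ meets $X$ only at its ends;
\item this arc lifts to an arc from $\wt m$ to $g\wt m'$, where $\wt m$ and
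$\wt m'$ lie in the based lift of $W$.
\end{itemize}
Indeed, a smooth embedded arc with these properties exists by general position.
It can be $C^0$-approximated, relative to its ends, by an embedded isotropic
arc~\cite[\S12.4]{EM}. The framings of the conformal symplectic normal bundle at
the ends extend over the arc. The neighbourhood theorem for isotropic
submanifolds~\cite[\S2.5]{Ge}, applied relative to the ends, then gives $e$.

Shrink $O$ so that $e^{-1}(X)$ consists of a piece of the $q_1$-axis near the
origin and a piece of the plane $\Pi'=\{q_1=u=0,\ q_2=1\}$ near the other end of
$J$, both lying where $e$ is a translation.

\smallskip
{\it Step 3: the family.} Let $\beta(q_1)\in[0,1]$ be supported in $(-\eta,\eta)$
and equal to $1$ near $0$. For $v\in\R^2$, the map
$$
T_v(q_1,q_2,p_1,p_2,u)=
\bigl(q_1,\ q_2+v_1\beta,\ p_1+(v_2-v_1p_2)\beta',\ p_2,\ u+v_2\beta\bigr)
$$
preserves the contact form. Let $B\subset\R^2$ be a filled ellipse close to the
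segment $[0,1]\times\{0\}$, with the origin on its boundary and $(1,0)$ in its
interior. Choose first $\eta$ small and then $B$ thin. Then all $T_v$, $v\in B$,
map the segment $|q_1|\le\eta$ of the $q_1$-axis into $O$.

Put $A=\{|k-c|\le\eta\}\subset E$. For small $\delta>0$, define
$$
f_v=e\circ T_v\circ e^{-1}\circ j_\delta\ \text{ on }A,\qquad
f_v=j_\delta\ \text{ on }\Lambda-A.
$$
These are Legendrian immersions satisfying (a), and $f_0=j_\delta$.

Each $f_v$ is injective on $A$ and on $\Lambda-A$. Suppose that $f_v(x)=f_v(y)$
with $x\in A$ and $y\notin A$. Since $\delta$ is small, $j_0(y)$ is near one of the
two pieces of $X$ in $e(O)$. If it is near the axis, then $e^{-1}f_v(y)$ has
$|q_1|>\eta$, whereas $e^{-1}f_v(x)$ has $|q_1|\le\eta$. Hence $y\in D$ and
$e^{-1}f_v(y)\in\Pi'$.

Put $z=e^{-1}j_\delta(x)$, a point close to the axis with $q_1(z)=k(x)-c$. The
condition $T_v(z)\in\Pi'$ means that
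$$
k(x)=c\quad\text{and}\quad v=\bigl(1-q_2(z),\,-u(z)\bigr).
$$
So $x\in\p R$, and $v=v(x)$ is an interior point of $B$ close to $(1,0)$. The point
$y=y(x)\in D$ is determined by the coordinates $p_1,p_2$ of $z$. The derivatives
in $v$ span the $(q_2,u)$-plane and those in $y$ span the $(p_1,p_2)$-plane. Some
derivative in $x$ has a non-zero $q_1$-component because $c$ is a regular value.
This proves (b) and (c).

Finally, the path $t\mapsto f_{tv(x)}(x)$ runs along $e(J)$ from a point near $m$
to a point near $m'$, while $y(x)$ does not move. This gives (d).
\end{proof}

The loop $\{f_v(\Lambda)\}_{v\in\p B}$ and the path in (b) define an element
$\gamma_g\in\pi_1(\LL,\Lambda)$. It is invisible if $\Omega$ misses a push-off of
$\Lambda$. If $\gamma_g=1$, then Lemma~\ref{param} shows that

\medskip\noindent
$(*)$\hspace{0.04\textwidth}\parbox{0.86\textwidth}{the family $f_v$ extends to a
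larger disc $B'\supset B$ so that $f_w$ is a Legendrian embedding for $w\in B'-B$,
and $f_w(\Lambda)=\Lambda$ for $w\in\p B'$.}

\medskip\noindent
We shall contradict $(*)$ in two situations. In both, we extend the maps in (c) to
maps $v:R\to B$ and $y:R\to D$, and use the following fact:
\begin{equation}\label{odd}
\text{the equation } x=y(x) \text{ has an odd number of solutions in } R,
\end{equation}
provided that the extension is generic. Indeed, $y$ can be contracted to the
constant map $o$ within $D$, which is disjoint from $\p R$.

\subsection{$1$-jet bundles}

\begin{prop}\label{surf}
Let $L$ be a closed surface other than $S^2$ and $\RP^2$, and let $g\in\pi_1(L)$
have infinite order in $H_1(L;\Z)$. Then the loop $\gamma_g$ of the zero section in
$\Omega=\Jet^1(L)$ is not contractible.
\end{prop}

\begin{proof}
Put $\pi=\pi_1(L)$ and $P=(\wt L\times\wt L)/\pi$, where $\pi$ acts diagonally. For
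$h\in\pi$, let $P_h\subset P$ be the image of the graph $\{(z,hz)\}$. It is a
properly embedded surface that depends only on the conjugacy class of $h$, and
different classes give disjoint surfaces. The inclusion $P_1\subset P$ is a
homotopy equivalence because $\wt L$ is contractible. Hence every mod $2$ cycle of
dimension two in $P$ has zero intersection number with $P_g$.

Assume $(*)$ and lift the family to equivariant maps
$\wt f_w:\wt L\to\Jet^1(\wt L)$. Let $\tau_s$ be the translation $u\mapsto u+s$.
Consider the equation
\begin{equation}\label{chords}
\wt f_w(x)=\tau_s\wt f_w(y),\qquad w\in B',\quad s\ge0,\quad [x,y]\in P-P_1.
\end{equation}
Its solution set is compact. Indeed, $s$ and the distance from $x$ to $y$ are
bounded. Moreover, solutions cannot approach $P_1$, since a Legendrian immersion
projects to an immersion into $T^*\wt L$.

There are no solutions with $w\in\p B'$. There are none with $[x,y]\in P_g$ either,
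since $\wt f_w(x)$ and $\wt f_w(hx)=h\wt f_w(x)$ lie over different points of
$\wt L$ for $h\ne1$. By (c) and (d), the solutions with $s=0$ are transversal and
project to the curves
$$
[x,g\,y(x)]\quad\text{and}\quad[g\,y(x),x],\qquad x\in\p R,
$$
where $E$ is identified with its based lift. The system~\eqref{chords} consists of
five equations in seven variables. Perturb it slightly, keeping it fixed for
$s=0$, to make it transversal. Its solutions then form a compact surface, which
shows that the union of the above curves bounds in $P-P_g$.

The same curves bound the two copies of $R$ given by the same formulas with
$x\in R$. The lift of $E$ is disjoint from its translates. Therefore the first
copy meets $P_g$ exactly where $x=y(x)$, an odd number of times by~\eqref{odd}. The
second copy misses $P_g$ because $g$ is not conjugate to $g^{-1}$. Adding the two
bounding chains, we get a cycle with odd intersection number with $P_g$, a
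contradiction.
\end{proof}

Theorem~\ref{A} now follows from Corollary~\ref{jet}, Theorem~\ref{high}, and
Propositions~\ref{circle}, \ref{three} and~\ref{surf}.

\subsection{Spherical cotangent bundles}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\Lambda$ be the fibre over the base point of $M$. The manifold
$\wt M/\langle g\rangle$ is orientable and hence parallelisable. So we can write
$ST^*\wt M=\wt M\times S^2$ with $g$ acting only on the first factor.

Let $U\subset M$ be a tubular neighbourhood of an embedded based loop representing
$g$. It lifts to $\wt M/\langle g\rangle$, which identifies $ST^*U$ with
$U\times S^2$ and $\Lambda$ with $S^2$. Take an open hemisphere $H\subset S^2$ and
a push-off $\Lambda^\eps$, and put $\Omega=(U\times H)-\Lambda^\eps$. The push-off
has codimension three, so $\pi_1(\Omega)=\Z$ and a generator maps to $g$. The
corresponding loop $\gamma_g$ is invisible by Proposition~\ref{crit}.

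Assume $(*)$ and lift the family to maps
$$
(m_w,h_w):S^2\to\wt M\times S^2,\qquad w\in B'.
$$
For $w\in\p B'$, the maps $m_w$ are all equal to one constant map. Glue a second
copy of $B'$ along the boundary to form a sphere $\widehat B$. On the second copy,
let $m_w$ be that constant map and let $h_w$ be the same as on the first copy. The
family $h_w$, $w\in\widehat B$, factors through the disc $B'$, and its members are
homotopic to the identity. Hence there is a homotopy $h_{w,s}$ with $h_{w,0}=h_w$
and $h_{w,1}=\id$.

Consider the following five equations on the compact seven-manifold
$\widehat B\times[0,1]\times S^2\times S^2$:
$$
m_w(x)=g\,m_w(y),\qquad h_{w,s}(x)=h_{w,s}(y).
$$
They have no solutions with $x=y$, since $g$ acts freely on $\wt M$. In particular,
they have none with $s=1$. A solution with $s=0$ lies in the first copy of $B'$ and
is a double point of $f_w$. By (c), (d), and the assumption $g\ne g^{-1}$, these
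solutions are precisely $(v(x),0,x,y(x))$ with $x\in\p R$, and they are transversal.

After a small perturbation fixed for $s=0$, the solutions form a compact surface
bounded by this curve. On this surface, $x\ne y$, and the points $h_{w,s}(x)$ and
$h_{w,s}(y)$ are close to each other. Glue to it the surface $R$, mapped by
$x\mapsto(v(x),0,x,y(x))$. We obtain a closed surface $\Sigma$ with two maps
$x,y:\Sigma\to S^2$.

On $R$, both $h_{w,s}(x)$ and $h_{w,s}(y)$ lie in $H$ by (a). Thus these two points
are nowhere antipodal on $\Sigma$, and they define homotopic maps $\Sigma\to S^2$.
Increasing $s$ to $1$, we see that $x$ and $y$ are homotopic. The mod $2$
intersection number of $(x,y):\Sigma\to S^2\times S^2$ with the diagonal is
$\deg x+\deg y$, so it vanishes. But all intersections occur on $R$, and their
number is odd by~\eqref{odd}. This contradiction shows that $\gamma_g\ne1$.

It remains to check the assertion about closed $M$. By geometrisation, either
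$\pi_1(M)$ has an element of infinite order, whose square can be taken as $g$, or
$M$ is a spherical space form. In the latter case $M$ is orientable. A group of
exponent two acting freely on $S^3$ has at most two elements, so $g$ exists unless
$M$ is $S^3$ or $\RP^3$.
\end{proof}

\begin{rem}
Let $M$ be a smooth spacelike Cauchy surface of a globally hyperbolic spacetime. The
skies of points lie in the class of the fibre of $ST^*M$, see~\cite[\S4.2]{CN}.
For $(3+1)$-dimensional spacetimes with $M$ as in Theorem~\ref{B}, the Hausdorff
condition used in~\cite[\S4.3]{CN} to define the interval completion therefore
fails on the universal cover of the class of skies.
\end{rem}

\section{Closed contact manifolds}

\begin{proof}[Proof of Theorem~\ref{C}]
For $n=2$, take the fibre of $ST^*T^3$ and apply Theorem~\ref{B}.

Let $n\ge3$. By Section~\ref{Pseudo}, there are a closed $n$-manifold $L$ and a
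pseudo-isotopy $F$ such that $\gamma_F$ is non-contractible in $\Jet^1(L)$. Put
$Y=ST^*(L\times\R/3\Z)$ and $\Lambda=N_0$. The loop constructed in~\S\ref{compl}
lies over $L\times[0,1]$. It misses the push-off $N_2$, so it is invisible in $Y$.

Contractible loops in $Y$ lift, together with their contractions, to
$ST^*(L\times\R)$. By Lemma~\ref{iota}, this manifold embeds in $\Jet^1(L)$, and
$N_0$ goes to the class of the zero section. Hence our loop is not contractible in
$Y$. The class of the zero section is orderable~\cite[\S\S2.4 and 3.2]{CN}, so
$\Leg(\Lambda)$ is universally orderable.

For $n=1$, let $Y=ST^*T^2\#(S^1\times S^2)$ and let $\Lambda$ be a fibre. By
Proposition~\ref{knot}, only universal orderability has to be checked. Consider the
covering of $Y$ assembled in a tree-like pattern from copies of $ST^*\R^2$ with the
preimages of the two balls removed. Suppose that there is a contractible
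non-constant non-negative loop. It lifts to a loop in this covering, along with an
isotopy joining it to $\Lambda$. These lifts meet only finitely many copies.

Any compact part of $ST^*\R^2\cong\Jet^1(S^1)$ has a neighbourhood that embeds
contactly in the standard $S^3$. Use such embeddings for all copies except the one
containing the lift of $\Lambda$. A neighbourhood of the lifted isotopies then
embeds in
$$
ST^*\R^2\#S^3\#\cdots\#S^3\cong ST^*\R^2,
$$
and the lift of $\Lambda$ goes to a fibre. This contradicts the orderability of the
class of the fibre of $ST^*\R^2$.
\end{proof}

\begin{rem}
The dilations of $\Jet^1(L)$ multiply the Hamiltonian of a loop based at $\Lambda^0$
by an arbitrarily small factor and do not change its homotopy class. Hence, in cases
(i)--(iii) of Theorem~\ref{A}, the Shelukhin--Chekanov--Hofer pseudo-metric
(see~\cite{Na}) is also degenerate on the universal cover.
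\end{rem}

\begin{rem}
We do not have a description of the invisible loops for an arbitrary Legendrian.
In particular, we do not know whether non-trivial ones exist for the zero section
over $S^2$ or $\RP^2$. The same is true for the fibre of $ST^*M$ when $M$ is $\R^3$,
$S^3$ or $\RP^3$, or when $\dim M\ge4$.
\end{rem}

\end{document}
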